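\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, theorem, latexsym}
\numberwithin{equation}{section}

\theoremstyle{plain}
\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{{\noindent \textbf{Proof}\,\,}}{\hspace*{\fill}$\Box$\medskip}

\def\zz{\mathbb Z}
\def\rr{\mathbb R}
\def\la{\lambda}

\title{On positivity of determinants of modified Bessel functions via Gram determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $I_s(x)$ be the modified Bessel functions of the first kind. V.M.Buchstaber and A.A.Glutsyuk proved that $\det(I_{k_j-n_i}(x))>0$ for all integers $k_1>\dots>k_l$, $n_1>\dots>n_l$ and all $x>0$. We give a short self-contained proof that uses only the power series of $I_s$ and linear algebra. The terms of this series define a scalar product on polynomials. Every minor with consecutive rows and columns is, up to a positive factor, the Gram determinant of the monomials for such a product. Fekete's classical criterion, whose proof is included, then gives positivity of all the minors. The application to double confluent Heun equations and to the Josephson effect needs only the Gram determinant.
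\end{abstract}

\section{Introduction}

We give a simpler proof of a positivity theorem for determinants of modified Bessel functions. The theorem arose in the study of double confluent Heun equations associated with a model of the Josephson junction.

\subsection{Main result}

Following \cite{bg}, we call the elements of the set
$$Y(\zz^l)=\{k\in\zz^l \ | \ k_1>\dots>k_l\}$$
{\it two-sided Young diagrams.} The modified Bessel functions of the first kind of integer order are defined by the expansion
\begin{equation}e^{\frac x2(z+\frac1z)}=\sum_{s\in\zz}I_s(x)z^s.\label{gen}\end{equation}
For $k,n\in Y(\zz^l)$ set
$$f_{k,n}(x)=\det\bigl(I_{k_j-n_i}(x)\bigr)_{i,j=1}^l.$$
These determinants are exactly the minors of the infinite matrix $(I_{q-p}(x))_{p,q\in\zz}$. A minor of a matrix is called {\it solid} if its rows are consecutive and its columns are consecutive.

\begin{theorem}\label{th} {\rm \cite[theorem 1.3]{bg}} One has $f_{k,n}(x)>0$ for all $l\geq1$, $k,n\in Y(\zz^l)$ and $x>0$.
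\end{theorem}

\begin{remark}\label{earlier} The weak inequality $f_{k,n}\geq0$ follows from a theorem of I.J.Schoenberg \cite{schon}. V.M.Buchstaber and A.A.Glutsyuk \cite{bg} obtained the strict one from a linear differential equation satisfied by the infinite vector $(f_{k,n})_{k\in Y(\zz^l)}$. They showed that this vector lies in $l_2$, that the flow preserves the positive quadrant, and that a zero of one component would spread to all the others.

Theorem \ref{th} can also be deduced from older work on non-colliding walks. S.Karlin and J.McGregor \cite{km} interpreted minors of transition matrices as probabilities of non-coincidence. By a formula of D.J.Grabiner and P.Magyar \cite{gm}, $f_{k,n}(2y)$ is the exponential generating function of the walks from $n$ to $k$ in $Y(\zz^l)$ with unit coordinate steps. G.Xin \cite[section 3]{xin} gave a short algebraic derivation of such formulas, which amounts to solving the above kind of equation in power series. To get Theorem \ref{th}, one then checks that any two diagrams are joined by a walk. This is the simplest earlier route known to us. The later papers \cite{bg2, sal} prove total positivity of a different kernel, $(x,s)\mapsto I_s(x)$.
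\end{remark}

Theorem \ref{th} is proved in Section 2. We regard the terms of the power series of $I_s$ as masses placed at the points $m=0,1,2,\dots$. Shifting the order of the Bessel function multiplies these masses by a polynomial in $m$. Hence a solid minor is a Gram determinant, up to a positive factor, and so it is positive. By Fekete's criterion, the solid minors are the only ones that need to be checked.

\begin{remark} Both arguments in Remark \ref{earlier} set up a system of relations among infinitely many determinants. They first obtain non-negativity and then exclude vanishing by a connectivity argument. The proof below needs no such system, no differentiation and no walks. It has no separate step for strictness, and everything specific to Bessel functions is contained in the one-line identity (\ref{key}). The walk argument can also be written out in less than a page, so the gain over it lies in these points more than in length.
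\end{remark}

\begin{remark} The ingredients have earlier sources. The criterion is due to M.Fekete \cite{fek}, and we reproduce its standard proof; see \cite[chapter 2]{pinkus}. The determinant formula (\ref{gram}) is known in substance in the theory of the third Painlev\'e equation. P.J.Forrester and N.S.Witte \cite[section 4]{fw} expressed the determinants $\det(I_{s+i-j})$ as double Wronskians. P.A.Clarkson \cite[section 4.2]{clark} identified such Wronskians with moment determinants of the generalized Charlier weight, which is our weight $w_m$ up to normalization. Our contribution is to read this formula directly off the power series and to observe that, with Fekete's criterion, it proves Theorem \ref{th}. We have not found this proof in the literature.
\end{remark}

Section 3 returns to the motivating problem, a conjecture of V.M.Buchstaber and S.I.Tertychnyi \cite[conjecture 3]{bt1}. The determinant in that conjecture is solid, so Fekete's criterion is not needed there.

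\section{Proof of Theorem \ref{th}}

Fix $x=2y>0$, and set $1/r!=0$ for integers $r<0$. The only property of the Bessel functions that we use is the series
\begin{equation}I_s(2y)=\sum_{m\geq0}\frac{y^{2m+s}}{m!\,(m+s)!},\qquad s\in\zz.\label{series}\end{equation}
By (\ref{gen}), it is obtained by taking the coefficient of $z^s$ in the product $e^{y/z}e^{yz}$.

\begin{proposition}\label{solid} For all $s\in\zz$ and $l\geq1$ one has $\det(I_{s+i-j}(2y))_{i,j=0}^{l-1}>0$.
\end{proposition}

\begin{proof} Let $w_m$ be the $m$-th term of the series (\ref{series}). For real polynomials $P$, $Q$ in the variable $m$ set
$$\langle P,Q\rangle=\sum_{m\geq0}w_mP(m)Q(m).$$
The sum converges, since $w_{m+1}/w_m\to0$. It is a positive definite scalar product, since $w_m\geq0$ for all $m$ and $w_m>0$ for all large $m$.

Let $P_i(m)=m(m-1)\cdots(m-i+1)$, with $P_0=1$. Then $P_i(r)/r!=1/(r-i)!$ for every $r\in\zz$. Therefore,
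\begin{equation}\langle P_i(m),P_j(m+s)\rangle=\sum_{m\geq i}\frac{y^{2m+s}}{(m-i)!\,(m+s-j)!}=y^{i+j}I_{s+i-j}(2y),\label{key}\end{equation}
where the last equality is (\ref{series}) with summation index $m-i$. The polynomials $P_i(m)$ and $P_j(m+s)$ are monic of degrees $i$ and $j$. So unitriangular row and column operations replace them by $m^i$ and $m^j$ without changing the determinant:
\begin{equation}y^{l(l-1)}\det\bigl(I_{s+i-j}(2y)\bigr)_{i,j=0}^{l-1}=\det\bigl(\langle m^i,m^j\rangle\bigr)_{i,j=0}^{l-1}.\label{gram}\end{equation}
The right-hand side is the Gram determinant of the linearly independent polynomials $1,m,\dots,m^{l-1}$. Hence it is positive.
\end{proof}

\begin{proposition}\label{fekete} {\rm (Fekete \cite{fek}).} Consider a real matrix whose rows and columns are indexed by intervals of $\zz$, finite or infinite. If its solid minors are positive, then all its minors are positive.
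\end{proposition}

\begin{proof} Define the {\it spread} of a minor as the distance between its extreme rows plus the distance between its extreme columns. We use induction on the order $l$ and, for fixed $l$, on the spread.

Take a minor that is not solid. Then $l\geq2$ and, after transposing if necessary, the minor skips a column. Inserting this column gives $l+1$ columns $v_0,\dots,v_l\in\rr^l$, listed in their natural order, of which the new one is $v_p$ with $0<p<l$. Let $D_j$ be the minor obtained by omitting $v_j$. The given minor is $D_p$. The minors $D_0$ and $D_l$ have smaller spread, so they are positive.

Expanding a determinant with a repeated row gives Cramer's relation
$$\sum_{j=0}^l(-1)^jD_jv_j=0.$$
Apply to it the linear form
$$L(v)=\det(v',v_1',\dots,v_{p-1}',v_{p+1}',\dots,v_{l-1}'),$$
where the prime deletes the last coordinate. This form vanishes at every $v_j$ with $j\neq0,p,l$, so
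$$D_p\cdot(-1)^{p-1}L(v_p)=D_0\cdot L(v_0)+D_l\cdot(-1)^lL(v_l).$$
Moving the first column of each determinant to its natural place shows that $(-1)^{p-1}L(v_p)$, $L(v_0)$ and $(-1)^lL(v_l)$ are minors of order $l-1$. They are positive by induction. Hence $D_p>0$.
\end{proof}

\begin{proof} {\bf of Theorem \ref{th}.} If $k$ and $n$ both consist of consecutive integers, then $k_j-n_i=s+i-j$ with $s=k_1-n_1$. Thus the solid minors of the matrix $(I_{q-p}(x))_{p,q\in\zz}$ are positive, by Proposition \ref{solid}. By Proposition \ref{fekete}, so are all its minors $f_{k,n}(x)$.
\end{proof}

\begin{remark} The same proof applies to real orders. For $x>0$ and $k,n\in Y(\zz^l)$ it gives
$$\det\bigl(I_{\nu+k_j-n_i}(x)\bigr)_{i,j=1}^l>0\quad\text{whenever } \nu\in\rr,\ \ \nu+k_l-n_1>-1.$$
Indeed, with $1/r!=1/\Gamma(r+1)$, formula (\ref{series}) holds for every real $s$ \cite[section 3.7]{watson}, and so does (\ref{key}). The masses $w_m$ are positive for $s>-1$, so Proposition \ref{solid} holds for these $s$. Now apply Proposition \ref{fekete} to the finite matrix $(I_{\nu+q-p}(x))$ with $n_l\leq p\leq n_1$ and $k_l\leq q\leq k_1$, all of whose entries have order greater than $-1$.
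\end{remark}

\section{Application to double confluent Heun equations and the Josephson effect}

For an integer $l\geq1$, $\la\in\rr$ and $\mu>0$ consider the equations
\begin{equation}z^2E''+((1+l)z+\mu(1-z^2))E'+(\la-\mu(1+l)z)E=0,\label{heun1}\end{equation}
\begin{equation}z^2E''+((1-l)z+\mu(1-z^2))E'+(\la-\mu(1-l)z)E=0.\label{heun2}\end{equation}
Buchstaber and Tertychnyi proved the following conditional statement.

\begin{theorem}\label{cond} {\rm \cite[theorem 2]{bt2}} Suppose that $f_{(l,\dots,1),(l-1,\dots,0)}(x)\neq0$ for all $x>0$. If equation (\ref{heun2}) has a nonzero polynomial solution, then equation (\ref{heun1}) has no nonzero entire solution.
\end{theorem}

They verified the hypothesis for $l\leq3$ and conjectured it for all $l$. The conjecture and the next corollary were established in \cite{bg} by means of the full Theorem \ref{th}.

\begin{corollary}\label{cor} The conclusion of Theorem \ref{cond} holds for every $l\geq1$.
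\end{corollary}

\begin{proof} The determinant in the hypothesis is $\det(I_{1+i-j}(x))_{i,j=0}^{l-1}$. It is positive by Proposition \ref{solid} with $s=1$.
\end{proof}

In \cite[section 3]{bg}, Corollary \ref{cor} is combined with results of \cite{bt1} to find all parameters for which (\ref{heun1}) has a nonzero entire solution. This in turn describes the adjacency points of the phase-lock areas of the overdamped Josephson equation
$$\dot\phi=-\sin\phi+B+A\cos\omega t.$$
Positivity of determinants enters those deductions only through Corollary \ref{cor}. They therefore require, in place of Theorem \ref{th}, only the Gram formula (\ref{gram}) with $s=1$.

\end{document}
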